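\documentclass[11pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\C}{\mathbb C}
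\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Regular subalgebras of real graded Lie algebras]
{A short proof of the classification of regular subalgebras of real graded
Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dietrich, Faccin, and de Graaf (2015) classified the regular semisimple
$\Z$-graded subalgebras of a real graded semisimple Lie algebra by means of
strong regularity and real Weyl groups. We give a short proof of their theorem.
We replace a subalgebra by a single matrix which commutes with a Cartan
subalgebra. A trace identity shows that two conjugate matrices of this kind are
orthogonally conjugate, and maximising over the orthogonal conjugating elements
produces the required element of the real Weyl group. The argument needs no
information on the structure of the normaliser.
\end{abstract}

\maketitle

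\section{Introduction}

\noindent Let $\g^c$ be a semisimple Lie algebra over $\C$. A subalgebra is
regular if some Cartan subalgebra normalises it. Dynkin \cite{dyn} classified
the regular semisimple subalgebras of $\g^c$ by translating their conjugacy into
conjugacy of root subsystems under the Weyl group. Vinberg \cite{vin} made the
same translation for graded Lie algebras, where certain regular $\Z$-graded
subalgebras, the carrier algebras, parametrise nilpotent orbits.

Over $\R$ this translation fails, because the Cartan subalgebras normalising a
given subalgebra $\fs$ need not be conjugate. Dietrich, Faccin, and de Graaf
\cite{dfg} found the remedy. They call $\fs$ strongly $\h$-regular if $\h$ is a
maximally noncompact Cartan subalgebra of its normaliser, and they prove that
the real Weyl group of $\h$ controls the conjugacy of such subalgebras. This
leads to algorithms for listing real regular subalgebras and real carrier
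algebras.

The proof in \cite{dfg} goes through the structure of the normaliser. One shows
that $\fs$ is stable under a Cartan involution and that its normaliser is
therefore reductive. One then splits the normaliser into its centre and its
derived algebra, and compares their noncompact parts with those of the ambient
algebra. This uses the Karpelevich--Mostow theorem and a theory of real and
imaginary parts of semisimple elements. Finally, one quotes the conjugacy of
maximally noncompact Cartan subalgebras \cite[Prop.~6.61]{knapp}. The later
account by de Graaf and Marrani \cite[\S4.1]{gm} follows the same route. It could
be abbreviated by quoting conjugacy theorems for tori in real algebraic groups
\cite{bt}, but the work would then lie in those theorems.

Here we use none of these steps. We encode $\fs$ as the eigenspace decomposition
of a matrix and prove the conjugacy statement for \emph{every} matrix commuting
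with a Cartan subalgebra. This takes two short computations, both based on
classical ideas. The first (Lemma~\ref{lem:orth}) is the convexity argument for
minimal vectors of Kempf and Ness \cite{kn} and Richardson and Slodowy \cite{rs},
combined with the known fact that vectors of weight zero are minimal. The second
(Lemma~\ref{lem:max}) is Hunt's extremal argument \cite{hunt}, used twice as in
the usual proof of \cite[Prop.~6.61]{knapp}. Our contribution is the reduction
to these two computations, which we carry out in full.

\subsection{Main results and structure of the paper}
Section~\ref{sec:gr} fixes the setting, and Section~\ref{sec:end} contains the
two computations. In Section~\ref{sec:reg} we deduce the classification,
Theorem~\ref{thm:main}. It consists of the test for strong regularity, the
conjugacy criterion, and the correctness of the listing algorithm, that is, of
Propositions 24--27 of \cite{dfg}. It holds for all gradings considered there,
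and both for the connected group and for the group of real points; see
\cite[\S1]{dg} on the need to distinguish the two. Section~\ref{sec:weyl}
recovers the description of the real Weyl group in \cite[Thm~4]{dfg}.

\subsection{Notation}
Lie algebras are finite-dimensional, a superscript $c$ denotes
complexification, and $\fz_\fn(\fb)$ is the centraliser of $\fb$ in $\fn$. We
write $\Z_m=\Z/m\Z$ and $\Z_\infty=\Z$. We use the elementary theory of
semisimple Lie algebras \cite[\S\S5, 6]{hum}; in particular, derivations are
inner, and the Killing form is nondegenerate on every semisimple subalgebra.
Beyond this we quote three background results, all of which are also used in
\cite{dfg}.
\begin{itemize}
\item[(B1)] Every real Lie algebra has a Cartan subalgebra, that is, a nilpotent
self-normalising subalgebra. The Cartan subalgebras of a complex Lie algebra are
conjugate under inner automorphisms \cite[Chs III, IX]{jac}.
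\item[(B2)] In a real semisimple Lie algebra with Cartan involution $\theta$, the
Cartan subalgebras form finitely many classes under inner automorphisms
\cite{sug}, and each class has a $\theta$-stable member \cite[Prop.~6.59]{knapp}.
\item[(B3)] A real semisimple Lie algebra with a grading
$\g=\bigoplus_{i\in\Z_m}\g_i$ has a Cartan involution $\theta$ with
$\theta\g_i=\g_{-i}$ for all $i$; see \cite[Thm~3.4]{le} for finite $m$ and
\cite{djo} for $m=\infty$.
\end{itemize}

\section{Graded semisimple Lie algebras}\label{sec:gr}

\noindent Throughout, $\g=\bigoplus_{i\in\Z_m}\g_i$ and $\theta$ are as in (B3),
with Cartan decomposition $\g=\fk\oplus\fp$ and Killing form $\kappa$. Adjoints
for the inner product $\langle x,y\rangle=-\kappa(x,\theta y)$ are given by
\begin{equation}\label{eq:adj}
(\ad x)^*=-\ad\theta x\quad(x\in\g),\qquad
g^*=\theta g^{-1}\theta\quad(g\in\Aut(\g)).
\end{equation}
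Let $G_0^c$ be the group generated by $\exp(\ad\g_0^c)$, and let $G_0^c(\R)$ be
the stabiliser of $\g$ in it. We fix any subgroup $G_0\leq G_0^c(\R)$ containing
$\exp(\ad\g_0)$. The automorphisms of $\g$ preserving each $\g_i$ form a closed
linear group with Lie algebra $\ad\g_0$, in which $G_0$ is open and hence closed.
Thus the orthogonal elements of $G_0$, which are those commuting with $\theta$,
form a compact group $K_0$.

Every $g\in G_0$ has a polar decomposition
\begin{equation}\label{eq:polar}
g=u\exp(\ad x)\quad\text{with}\quad u\in K_0,\quad x\in\g_0,\quad
\ad x=\tfrac12\log(g^*g).
\end{equation}
Indeed, $g^*g$ is a positive definite automorphism preserving each $\g_i$. Its
eigenspaces satisfy $[E_\mu,E_\nu]\subseteq E_{\mu\nu}$, so its logarithm is a
derivation of degree zero.

By \eqref{eq:adj}, the orthogonal complement in $\g_0$ of an ideal of $\g_0$ is
an ideal, so $\g_0$ is reductive. Moreover, $\theta$ restricts to a Cartan
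involution of $\fd=[\g_0,\g_0]$, since
$-\kappa_\fd(x,\theta x)=\tr(\ad_\fd x\,(\ad_\fd x)^*)$. Hence the Cartan
subalgebras of $\g_0$ are maximal abelian in $\g_0$, and by (B2) their
$G_0$-classes have $\theta$-stable representatives $\h_1,\ldots,\h_\ell$.

For a $\theta$-stable Cartan subalgebra $\h\leq\g_0$ we always write
\[\h=\ft\oplus\fa,\qquad \ft=\h\cap\fk,\qquad \fa=\h\cap\fp,\]
and similarly $\h'=\ft'\oplus\fa'$. The operators in $\ad\ft$ are skew and those
in $\ad\fa$ are symmetric. So $\ad\h$ is diagonalisable on $\g^c$, its weights are
imaginary on $\ft$ and real on $\fa$, and $\g_0=\h\oplus[\h,\g_0]$. In any Cartan
subalgebra of $\g_0$, the elements with only real eigenvalues on $\g$ therefore
form a subspace, which for $\h$ is $\fa$. Its dimension is the
\emph{noncompact dimension} of the Cartan subalgebra.

The following lemma is standard, cf.\ \cite[Ch.~VII, \S\S2, 3]{bou}.

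\begin{lemma}\label{lem:csa}
Let $\fn\leq\g_0$ be such that $\fn^c$ contains a Cartan subalgebra of $\g_0^c$.
\begin{itemize}
\item[a)] The Cartan subalgebras of $\fn$ are those of $\g_0$ which lie in $\fn$.
\item[b)] Every abelian $\fb\leq\fn$ acting semisimply on $\g$ lies in one of them.
\end{itemize}
\end{lemma}

\begin{proof}
a) A Cartan subalgebra is also a Cartan subalgebra of every subalgebra
containing it. The converse follows from (B1) for $\fn^c$, whose inner
automorphisms extend to $\g_0^c$.

b) A Cartan subalgebra $\fc$ of $\fz_\fn(\fb)$ contains $\fb$. If $y\in\fn$
normalises $\fc$, then $[b,[b,y]]=0$, and so $[b,y]=0$, for all $b\in\fb$. Thus
$y\in\fz_\fn(\fb)$, whence $y\in\fc$.
\end{proof}

A Cartan subalgebra of such an $\fn$ is \emph{maximally noncompact in $\fn$} if
no other has larger noncompact dimension.

\section{Matrices commuting with a Cartan subalgebra}\label{sec:end}

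\noindent The group $G_0$ acts on $\End(\g)$ by $g\cdot A=gAg^{-1}$. Put
\[\fn(A)=\{x\in\g_0\mid[\ad x,A]=0\},\]
so that $\fn(g\cdot A)=g\,\fn(A)$. In this section $A,A'\in\End(\g)$ are
$G_0$-conjugate, and $\h\subseteq\fn(A)$ and $\h'\subseteq\fn(A')$ are
$\theta$-stable Cartan subalgebras of $\g_0$.

\begin{lemma}\label{lem:orth}
The matrices $A$ and $A'$ are $K_0$-conjugate.
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{eq:tr}
\tr([X,A]A^*)=0\quad\text{for all }X\in\ad\g_0.
\end{equation}
This is clear for $X\in\ad\h$, so it suffices to take $X=[H,Y]$ with $H\in\ad\h$.
As $H^*\in\ad\h$, the matrix $H$ commutes with both $A$ and $A^*$. Hence
$[X,A]A^*=[H,[Y,A]A^*]$ is a commutator, and the claim follows.

Now write $A'=ue^X\cdot A$ as in \eqref{eq:polar}, and put
$B=e^XAe^{-X}=u^{-1}\cdot A'$. Since $\fn(B)$ contains the $\theta$-stable Cartan
subalgebra $u^{-1}\h'$, equation \eqref{eq:tr} holds for $B$ as well. In an
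orthonormal basis with $X=\diag(\mu_1,\mu_2,\ldots)$ we have
$B_{ij}=e^{\mu_i-\mu_j}A_{ij}$, and the difference of the two equations reads
\[\sum\nolimits_{i,j}(\mu_i-\mu_j)\bigl(e^{2(\mu_i-\mu_j)}-1\bigr)A_{ij}^2=0.\]
No term is negative, so $A_{ij}=0$ whenever $\mu_i\ne\mu_j$. Thus $B=A$ and
$A'=u\cdot A$.
\end{proof}

\begin{lemma}\label{lem:max}
There is $u\in K_0$ with $u\cdot A=A'$ and $[u\fa,\fa']=0$, and such that
$u\fa=\fa'$ implies $u\h=\h'$.
\end{lemma}

\begin{proof}
Pick $a\in\fa$ outside the kernels of the nonzero weights of $\fa$, so that $a$
and $\fa$ have the same centraliser. Pick $t\in\ft$, $a'\in\fa'$, and $t'\in\ft'$
likewise. The set $T=\{u\in K_0\mid u\cdot A=A'\}$ is compact, and it is nonempty
by Lemma~\ref{lem:orth}. Choose $u\in T$ to maximise $\kappa(ua,a')$ and, subject
to this, to maximise $\kappa(ut,t')$.

Let $(x,y)$ be $(ua,a')$ or $(ut,t')$, and put $z=[x,y]$. Then
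$z\in\fn(A')\cap\fk$, so $u_s=\exp(s\ad z)u$ lies in $T$ for all $s\in\R$, and
\begin{equation}\label{eq:der}
\frac{d}{ds}\Big|_{s=0}\kappa(\exp(s\ad z)x,y)=\kappa([z,x],y)=\kappa(z,z)
=-\langle z,z\rangle.
\end{equation}
For the first pair, maximality gives $z=0$, and hence $[u\fa,\fa']=0$.

Suppose that $u\fa=\fa'$ and take the second pair. Both $x$ and $y$ commute with
$ua$, so $u_sa=ua$ and every $u_s$ attains the first maximum. Thus \eqref{eq:der}
again gives $z=0$, and $[u\ft,\ft']=0$. The maximal abelian subalgebras
$u\h=u\ft\oplus\fa'$ and $\h'$ of $\g_0$ now commute, so they are equal.
\end{proof}

\begin{proposition}\label{prop:key}
\leavevmode
\begin{itemize}
\item[a)] The subalgebra $\h$ is maximally noncompact in $\fn(A)$ if and only if
\begin{equation}\label{eq:test}
\fz_{\g_0}(\fa)\cap\fn(A)\cap\fp=\fa.
\end{equation}
\item[b)] If $\h$ and $\h'$ are maximally noncompact in $\fn(A)$ and $\fn(A')$,
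respectively, then some $u\in K_0$ satisfies $u\cdot A=A'$ and $u\h=\h'$.
\end{itemize}
\end{proposition}

\begin{proof}
a) If the left side of \eqref{eq:test} contains some $x\notin\fa$, then
$\fa+\R x$ lies in a Cartan subalgebra of $\fn(A)$ by Lemma~\ref{lem:csa}, so $\h$
is not maximally noncompact. Conversely, assume \eqref{eq:test} and let $\fc$ be a
Cartan subalgebra of $\fn(A)$. Choose $g\in G_0$ such that $g\fc$ is
$\theta$-stable. Lemma~\ref{lem:max}, applied to $(g\cdot A,g\fc)$ and $(A,\h)$,
moves $g\fc\cap\fp$ into the left side of \eqref{eq:test}. So $\fc$ has noncompact
dimension at most $\dim\fa$.

b) Take $u$ from Lemma~\ref{lem:max}. Part a) for $(A',\h')$ gives
$u\fa\subseteq\fa'$. The dimensions agree, as $u\h$ and $\h'$ are both maximally
noncompact in $\fn(A')$. Hence $u\h=\h'$.
\end{proof}

\section{Classifying regular $\Z$-graded subalgebras}\label{sec:reg}

\noindent By a \emph{graded subalgebra} of $\g$ we mean a semisimple subalgebra
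with a grading $\fs=\bigoplus_{k\in\Z}\fs_k$ such that
$\fs_k\subseteq\g_{k\bmod m}$. Conjugacy is required to respect degrees, and
\[\fn(\fs)=\{x\in\g_0\mid[x,\fs_k]\subseteq\fs_k\text{ for all }k\};\]
Remark~\ref{rem:conv} treats the variant in which degrees are disregarded. Given
a Cartan subalgebra $\h\leq\g_0$, we call $\fs$ \emph{$\h$-regular} if
$\h\subseteq\fn(\fs)$, and \emph{strongly $\h$-regular} if moreover $\h$ is
maximally noncompact in $\fn(\fs)$. It is \emph{regular} if it is $\h$-regular for
some $\h$. Graded and regular subalgebras of $\g^c$ are defined in the same way.

Let $\h$ be $\theta$-stable. For $k\in\Z$ and a linear form $\lambda$ on $\h^c$,
let $\g^c_{k,\lambda}$ be the $\lambda$-weight space in $\g^c_{k\bmod m}$. The
\emph{weight system} of an $\h^c$-regular graded subalgebra $\fr\leq\g^c$ is
\[P(\fr)=\{(k,\lambda)\mid\lambda\ne0,\ \fr_k\cap\g^c_{k,\lambda}\neq0\}.\]
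The Weyl group $W(\h^c)$ and the \emph{real Weyl group} $W(\h)\leq W(\h^c)$ are the
groups induced on $\h^c$ by its normalisers in $G_0^c$ and in $G_0$. They act on
weights by $w(k,\lambda)=(k,\lambda\circ w^{-1})$. If $g$ induces $w$, then
$P(g\fr)=wP(\fr)$.

The next lemma serves only to pass between subalgebras and weight systems. Its
first assertion is well known \cite[Lem.~X.5.4]{hel}. Let $\sigma$ be the
conjugation of $\g^c$ with respect to $\g$, and put $\tau=\sigma\theta$.

\begin{lemma}\label{lem:wt}
If $\lambda\ne0$, then $\dim\g^c_{k,\lambda}\leq1$. An $\h^c$-regular graded
subalgebra $\fr$ is generated by the $\g^c_{k,\lambda}$ with
$(k,\lambda)\in P(\fr)$. Hence $P(\fr)$ determines $\fr$ and its grading.
\end{lemma}

\begin{proof}
Write $x^*=-\tau x$. Then $\langle x,y\rangle=\kappa(x,y^*)$ is a Hermitian inner
product on $\g^c$, for which $\ad x^*$ is adjoint to $\ad x$. Suppose that
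$x,y\in\g^c_{k,\lambda}$ are orthonormal. Since $x^*\in\g^c_{-k,-\lambda}$, the
elements $[y,x^*]$ and $h=[x,x^*]=h^*$ lie in $\h^c$. By invariance of $\kappa$,
which is nondegenerate on $\h^c$, they are dual to the forms $0$ and $\lambda$.
So $[y,x^*]=0$ and $\lambda(h)=\langle h,h\rangle>0$. This gives the contradiction
\[\langle[x,y],[x,y]\rangle=\langle[[x^*,x],y],y\rangle=-\lambda(h)<0.\]

The subalgebra generated by the vectors of nonzero weight in $\fr$ is normalised
by those of weight zero, so it is an ideal. Its complementary ideal $\fj$ is
stable under all derivations of $\fr$. Thus $\fj$ is graded and $\h^c$-stable, and
therefore centralised by $\h^c$. Hence $\fj_0\subseteq\h^c$ is central in $\fj$,
and $\fj_0=0$. The derivation acting as $k$ on $\fj_k$ is $\ad d$ for some
$d\in\fj$, and $[d,d]=0$ shows that $d\in\fj_0$. So $d=0$ and $\fj=\fj_0=0$.
\end{proof}

In particular, $w\fr$ is well defined for $w\in W(\h^c)$. Given a regular graded
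subalgebra $\fr\leq\g^c$, Algorithm~1 of \cite{dfg} constructs a list $L(\h,\fr)$
as follows.
\begin{itemize}
\item[(1)] Using (B1), replace $\fr$ by an $\h^c$-regular $G_0^c$-conjugate.
\item[(2)] Let $w$ run over representatives of the cosets $W(\h)w$ in $W(\h^c)$.
Record $w\fr\cap\g$ if all components of $w\fr$ are $\sigma$-stable and
$w\fr\cap\g$ is strongly $\h$-regular.
\item[(3)] Keep one recorded subalgebra for each $W(\h)$-orbit of weight systems
that occurs.
\end{itemize}

\begin{theorem}[Dietrich--Faccin--de Graaf]\label{thm:main}
Let $\h=\ft\oplus\fa$ be a $\theta$-stable Cartan subalgebra of $\g_0$.
\begin{itemize}
\item[a)] An $\h$-regular graded subalgebra $\fs$ is strongly $\h$-regular if and
only if $\fz_{\g_0}(\fa)\cap\fn(\fs)\cap\fp=\fa$.
\item[b)] Strongly $\h$-regular graded subalgebras $\fs$ and $\fs'$ are
$G_0$-conjugate if and only if $wP(\fs^c)=P((\fs')^c)$ for some $w\in W(\h)$.
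\item[c)] Every regular graded subalgebra of $\g$ has a strongly $\h_i$-regular
$G_0$-conjugate for exactly one $i\in\{1,\ldots,\ell\}$.
\item[d)] Let $\fr\leq\g^c$ be a regular graded subalgebra. Then
$L(\h_1,\fr)\cup\ldots\cup L(\h_\ell,\fr)$ is a complete and irredundant list, up to
$G_0$-conjugacy, of the regular graded subalgebras of $\g$ whose complexification
is $G_0^c$-conjugate to $\fr$.
\end{itemize}
\end{theorem}

\begin{proof}
For a graded subalgebra $\fs$ we have $\g=\fs\oplus\fs^\perp$, where $\perp$ refers
to $\kappa$. Define $A_\fs\in\End(\g)$ by
\[A_\fs=2^k\ \text{ on }\fs_k,\qquad A_\fs=0\ \text{ on }\fs^\perp.\]
This matrix determines $\fs$ with its grading, and the invariance of $\kappa$
gives $A_{g\fs}=g\cdot A_\fs$ and $\fn(A_\fs)=\fn(\fs)$.

a) This is Proposition~\ref{prop:key}a) for $A_\fs$.

b) By Proposition~\ref{prop:key}b), the subalgebras are $G_0$-conjugate if and
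only if they are conjugate under the normaliser of $\h$ in $G_0$. By
Lemma~\ref{lem:wt}, this is equivalent to the stated condition.

c) A maximally noncompact Cartan subalgebra of $\fn(\fs)$ is $G_0$-conjugate to
some $\h_i$ by Lemma~\ref{lem:csa}a). The index is unique by
Proposition~\ref{prop:key}b).

d) The listed subalgebras are of the stated kind, and they are pairwise
non-conjugate by b) and c). For completeness we argue as in \cite{dfg}. Let $\fs$
be of the stated kind. By c) we may take it to be strongly $\h$-regular with
$\h=\h_i$. With $\fr$ as in step (1), write $\fs^c=g\fr$ where $g\in G_0^c$. Both
$g\h^c$ and $\h^c$ are Cartan subalgebras of $\fn(\fs)^c$, so by (B1) we may assume
$g\h^c=\h^c$. Then $g$ induces $vw$, where $v\in W(\h)$ and $w$ is one of the
representatives in step (2). If $n\in G_0$ induces $v$, then $n^{-1}\fs$ is strongly
$\h$-regular with complexification $w\fr$. So it is recorded in step (2), and by
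b) a $G_0$-conjugate of it is kept in step (3).
\end{proof}

For trivial gradings, Theorem~\ref{thm:main} classifies the regular semisimple
subalgebras of $\g$. Letting $\fr$ run over the complex carrier algebras gives
the real carrier algebras, which are regular by Lemma~\ref{lem:csa}a).

\begin{remark}\label{rem:conv}
The definitions in \cite{dfg} use the normaliser
$\tilde\fn(\fs)=\{x\in\g_0\mid[x,\fs]\subseteq\fs\}$ and record the degree of a
weight modulo $m$. If $m=\infty$ or $\fs=\fs_0$, this makes no difference. The
remaining cases are covered as follows.

a) Suppose that we use $\tilde\fn(\fs)$, define weights through the spaces
$\fs\cap\g_i$ with $i\in\Z_m$, and ask of a conjugating element only that
$g\fs=\fs'$. Then Theorem~\ref{thm:main}a)--c) hold with the same proof, with $1$
in place of $2^k$ in the definition of $A_\fs$. The proof of Lemma~\ref{lem:wt}
still shows that the weight system determines the subalgebra, since it does not
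use that $\h^c$ preserves the $\Z$-grading. (In d), the conjugacy with $\fr$ has
to respect degrees, as $\mathfrak{su}(2)$ and a nontrivially graded
$\mathfrak{sl}_2(\C)$ show.)

b) The two normalisers lead to the same regular subalgebras and to the same test
in step (2). Let $d\in\fs_0$ act as $k$ on $\fs_k$; it acts semisimply on $\g$
\cite[\S6.4]{hum}. If $\tilde\fn(\fs)$ contains a Cartan subalgebra of $\g_0$, then
by Lemma~\ref{lem:csa} it contains one through $d$, and that one lies in
$\fn(\fs)$. Next, a $\theta$-stable Cartan subalgebra $\h\subseteq\fn(\fs)$ commutes
with $d$, so $d\in\h$. Having real eigenvalues on $\fs$, the element $d$ acts there
as its component in $\fa$ does. Hence
$\fz_{\g_0}(\fa)\cap\tilde\fn(\fs)=\fz_{\g_0}(\fa)\cap\fn(\fs)$.
\end{remark}

\begin{example}
Strong regularity cannot be dropped from Theorem~\ref{thm:main}b). Let
$\g=\mathfrak{sp}_4(\R)$, with all gradings trivial, and let $\fs$ and $\fs'$ be the
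copies of $\mathfrak{sl}_2(\R)$ acting on the two standard symplectic planes. Let
$\h=\ft\oplus\fa$, where $\fa$ is a split Cartan subalgebra of $\fs$ and $\ft$ is a
compact one of $\fs'$. Both subalgebras are $\h$-regular, and interchanging the
planes conjugates them. But $W(\h)$ preserves $\fa$, on which the roots of $\fs'$
vanish and those of $\fs$ do not. The test in Theorem~\ref{thm:main}a) fails
because its left side contains $\fs'\cap\fp$.
\end{example}

\section{The real Weyl group}\label{sec:weyl}

\noindent Running the algorithm requires $W(\h)$. For the connected group, Dietrich
and de Graaf \cite{dg} give a combinatorial construction. For the group of real
points, the computation in \cite{dfg} rests on the following result, which is
Theorem~4 there; see also Adams \cite[Prop.~5.1]{adams}. The proof in \cite{dfg}
also uses a form of the polar decomposition. Applying it directly to a
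representative gives both inclusions at once.

\begin{proposition}
Let $G_0=G_0^c(\R)$, and let $\h\leq\g_0$ be a $\theta$-stable Cartan subalgebra. An
element $w\in W(\h^c)$ lies in $W(\h)$ if and only if it is induced by an element of
$G_0^c$ commuting with $\theta$.
\end{proposition}

\begin{proof}
Let $g\in G_0^c$ induce $w$. The derivation of \eqref{eq:polar}, with $\g^c$ and
$\tau$ in place of $\g$ and $\theta$, gives $g=u\exp(\ad x)$, where $u\in G_0^c$
commutes with $\tau$, $x\in\g_0^c$, and $\ad x$ is a real polynomial in
$g^*g=\tau g^{-1}\tau g$. So $x$ normalises $\h^c$. Hence $x\in\h^c$, and $u$ also
induces $w$. If $g$ commutes with one of $\sigma$ and $\theta$, then so do $g^*g$,
$\ad x$, and $u$. As $\tau=\sigma\theta$, the element $u$ then commutes with both.
The assertion follows, since $G_0^c(\R)$ is the centraliser of $\sigma$ in $G_0^c$.
\end{proof}

\begin{thebibliography}{99}

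\bibitem{adams}
J.~Adams.
Galois and $\theta$ cohomology of real groups.
arXiv:1310.7917.

\bibitem{bt}
A.~Borel and J.~Tits.
Groupes r\'eductifs.
\emph{Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.}, 27:55--150, 1965.

\bibitem{bou}
N.~Bourbaki.
\emph{Groupes et alg\`ebres de Lie, Chapitres 7 et 8}.
Hermann, Paris, 1975.

\bibitem{dfg}
H.~Dietrich, P.~Faccin, and W.~A.~de Graaf.
Regular subalgebras and nilpotent orbits of real graded Lie algebras.
\emph{J.\ Algebra}, 423:1044--1079, 2015. arXiv:1407.7850.

\bibitem{dg}
H.~Dietrich and W.~A.~de Graaf.
Computing the real Weyl group.
arXiv:1907.01398.

\bibitem{djo}
D.~\v{Z}.~Djokovi\'c.
Classification of $\mathbf Z$-graded real semisimple Lie algebras.
\emph{J.\ Algebra}, 76(2):367--382, 1982.

\bibitem{dyn}
E.~B.~Dynkin.
Semisimple subalgebras of semisimple Lie algebras.
\emph{Mat.\ Sbornik N.S.}, 30(72):349--462, 1952.

\bibitem{gm}
W.~A.~de Graaf and A.~Marrani.
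Real forms of embeddings of maximal reductive subalgebras of the complex simple
Lie algebras of rank up to 8.
arXiv:1911.06575.

\bibitem{hel}
S.~Helgason.
\emph{Differential Geometry, Lie Groups, and Symmetric Spaces}.
Academic Press, New York, 1978.

\bibitem{hum}
J.~E.~Humphreys.
\emph{Introduction to Lie Algebras and Representation Theory}.
Springer, New York, 1972.

\bibitem{hunt}
G.~A.~Hunt.
A theorem of \'Elie Cartan.
\emph{Proc.\ Amer.\ Math.\ Soc.}, 7:307--308, 1956.

\bibitem{jac}
N.~Jacobson.
\emph{Lie Algebras}.
Dover, New York, 1979.

\bibitem{kn}
G.~Kempf and L.~Ness.
The length of vectors in representation spaces.
In \emph{Algebraic Geometry (Copenhagen, 1978)}, Lecture Notes in Math.\ 732,
pages 233--243. Springer, Berlin, 1979.

\bibitem{knapp}
A.~W.~Knapp.
\emph{Lie Groups Beyond an Introduction}.
Birkh\"auser, Boston, second edition, 2002.

\bibitem{le}
H.~V.~L\^e.
Orbits in real $\Z_m$-graded semisimple Lie algebras.
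\emph{J.\ Lie Theory}, 21(2):285--305, 2011.

\bibitem{rs}
R.~W.~Richardson and P.~J.~Slodowy.
Minimum vectors for real reductive algebraic groups.
\emph{J.\ London Math.\ Soc.\ (2)}, 42:409--429, 1990.

\bibitem{sug}
M.~Sugiura.
Conjugate classes of Cartan subalgebras in real semisimple Lie algebras.
\emph{J.\ Math.\ Soc.\ Japan}, 11:374--434, 1959.

\bibitem{vin}
\`E.~B.~Vinberg.
Classification of homogeneous nilpotent elements of a semisimple graded Lie
algebra.
\emph{Trudy Sem.\ Vektor.\ Tenzor.\ Anal.}, 19:155--177, 1979.

\end{thebibliography}

\end{document}
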